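\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, geometry, hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Zhe}{\mathalpha}{cyrletters}{17}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
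\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\cdim}{\operatorname{cd}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\D}[1]{\mathscr{D}(#1)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Fields over which separable algebras classify torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballard, Duncan, Lamarche and McFaddin attached to a reductive group $G$
over a field $k$ the set $\Zhe(k,G)$ of torsors that no separable algebra
can tell from the trivial one.
We characterize the non-real fields of characteristic $0$ over which this
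set is trivial for every torus: they are the fields whose Brauer groups
form injective cohomological Mackey functors.
Such fields have cohomological dimension at most $2$, so that vanishing
for tori forces vanishing for all groups of classical type, among others.
We compute $\Zhe(k,G)$ for these groups over every field of cohomological
dimension $2$.
We also show that every field embeds, without reducing the index of any
algebra, in a field where $\Zhe$ vanishes identically, and that
$\Zhe(k,G)$ consists of exactly the torsors that all additive invariants
of smooth projective varieties fail to detect.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Over a $p$-adic field, a quadratic form of given dimension and
discriminant is determined by its Clifford algebra.
The same phenomenon occurs for every connected reductive group:
by theorems of Kneser, Tate and Nakayama, a torsor is determined by
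finitely many central simple algebras over finite extensions of the base.
Over a number field this is no longer so, even for tori.

The failure is measured by an invariant of Ballard, Duncan, Lamarche and
McFaddin~\cite{BDLM}.
For a reductive group $G$ over a field $k$, they set
\[
\Zhe(k,G) := \bigcap_A \ker\left( H^1(k,G) \to H^1(k,\Aut(A)) \right),
\]
where $A$ ranges over the separable $k$-algebras on which $G$ acts.
We call the elements of this set \emph{invisible} torsors.
It is shown in \cite{BDLM} that $\Zhe(k,G)$ is trivial when $k$ has
cohomological dimension at most $1$ or is a nonarchimedean local field,
and that it equals $\Sha^1(k,G)$ when $k$ is a totally imaginary number
field.
It is also shown there that a torus has no non-trivial invisible torsors
over any extension of $k$ exactly when it is retract rational.

This settles for which \emph{tori} separable algebras always suffice.
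For which \emph{fields} do they always suffice?
Let us call a field $k$ \emph{transparent} if $\Zhe(k,T)=\ast$ for every
$k$-torus $T$.
Our main result characterizes these fields.
Although the definition mentions only tori, and does not mention cohomology
of degree greater than $2$, it bounds the cohomological dimension of $k$
and thereby controls torsors under semisimple groups.

We say a reductive group is \emph{of standard type} if each absolutely
almost simple factor of its simply connected cover is either of classical
type (not trialitarian), of type $G_2$ or $F_4$, or quasi-split and not of
type $E_8$.
For a finite Galois extension $L/k$ with group $\Gamma$, the groups
$\Br(L^H)$, for $H \subseteq \Gamma$, form a cohomological Mackey functor
$\cB_L$.
If $T$ is a torus split by $L$, so do the groups $H^1(H,\widehat{T})$;
we call this functor $\cH_T$.

\begin{theoremintro} \label{thm:main}
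Let $k$ be a field of characteristic $0$ that is not formally real.
The following are equivalent:
\begin{enumerate}
\item $k$ is transparent.
\item $\Zhe(k,G)=\ast$ for every reductive $k$-group $G$ of standard type.
\item For every finite Galois extension $L/k$ and every $k$-torus $T$
split by $L$, the natural map $H^1(k,T) \to \Hom(\cH_T,\cB_L)$ is
bijective.
\item For every finite Galois extension $L/k$, the cohomological Mackey
functor $\cB_L$ is injective.
\item $k$ has cohomological dimension at most $2$ and, for every finite
Galois extension $L/k$, the Galois module $\Br(L)$ is a direct summand of
$P \otimes \Q/\Z$ for some permutation module $P$, possibly of infinite
rank.
\end{enumerate}
\end{theoremintro}

Condition (c) is a form of local duality, and (e) says that $\Br(L)$
behaves like a sum of Brauer groups of local fields.
Real fields must be excluded, since $\mathbb{R}$ satisfies (a) but not (b).
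However, we show that $k(\sqrt{-1})$ has cohomological dimension at most
$2$ for every transparent field $k$ (Theorem~\ref{thm:cd2}).

Mackey functors were brought into the classification of torsors by Duncan
and Singh~\cite{DS}, who describe $H^1(k,T)$ by Brauer groups when $T$ is
retract rational and $k$ is arbitrary.
In Theorem~\ref{thm:main} it is the torus that is arbitrary.

One expects (b) to hold for all reductive groups, and here we fall short.
For the remaining exceptional groups, our results reduce (b) to Serre's
Conjecture II over transparent fields, but we prove no new case of that
conjecture.

\subsection{Fields of cohomological dimension two}

The proof of Theorem~\ref{thm:main} goes through a formula for
$\Zhe(k,G)$, which requires no class field theory.

\begin{theoremintro} \label{thm:formula}
Let $k$ be a field of characteristic $0$ and cohomological dimension at
most $2$.
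Let $G$ be a reductive $k$-group of standard type or, more generally, one
with $H^1(k,G^{sc})=\ast$.
Let $1 \to P \to C \to G \to 1$ be a coflasque resolution, and let $L/k$
be a finite Galois extension with group $\Gamma$ that splits the torus
$C^{tor}$.
Then there is a bijection
\[
\Zhe(k,G) \cong H_1\!\left(\Gamma,\, X_\ast(C^{tor}) \otimes \Br(L)\right).
\]
\end{theoremintro}

For instance, this applies to every reductive group over the function
field of a complex surface, where Serre's Conjecture II is known
\cite{CGP,dJHS}.

\subsection{Applications}

Theorem~\ref{thm:main} is easy to test in examples.
In Section~\ref{sec:applications} we show that, for a non-real field $F$,
the field $F((t))$ is transparent exactly when all Sylow subgroups of the
absolute Galois group of $F$ are procyclic.

One might guess from (e) that all transparent fields are built from local
fields, and in particular that period equals index over them.
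This is far from true.

\begin{theoremintro} \label{thm:closure}
Every field $k$ of characteristic $0$ has a regular extension $K$ such that
\begin{enumerate}
\item $\Zhe(K,G)=\ast$ for every reductive $K$-group $G$, and
\item for every finite extension $F/k$, every central simple $F$-algebra
has the same index over $F \otimes_k K$ as over $F$.
\end{enumerate}
\end{theoremintro}

Finally, it is asked in \cite{BDLM} whether more exotic constructions can
distinguish twisted forms.
The natural candidates are the additive invariants of the derived category,
such as algebraic $K$-theory and topological Hochschild homology.
All of these factor through the $K$-motive, whose definition is recalled in
Section~\ref{sec:motives}.
They detect no more torsors than separable algebras do.

\begin{theoremintro} \label{thm:motives}
Let $G$ be a reductive group over a field $k$ of characteristic $0$.
A $G$-torsor $E$ is invisible if and only if, for every smooth projective
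$G$-variety $X$, the twisted form $E \times^G X$ has the same $K$-motive
as $X$.
\end{theoremintro}

For projective homogeneous varieties, the invariance of $K$-theory under
such twists follows from work of Panin~\cite{Panin}.
Theorems~\ref{thm:closure} and~\ref{thm:motives} both rest on Merkurjev's
comparison of equivariant and ordinary $K$-theory~\cite{MerK}.

The paper is organized as follows.
Section~\ref{sec:coflasque} collects what we need about coflasque
resolutions and reduces the study of $\Zhe(k,G)$ to tori and simply
connected groups.
In Section~\ref{sec:cd}, we bound the cohomological dimension of a
transparent field and prove Theorem~\ref{thm:formula}.
In Section~\ref{sec:mackey}, we prove Theorem~\ref{thm:main}.
Section~\ref{sec:applications} contains examples and the proofs of
Theorems~\ref{thm:closure} and~\ref{thm:motives}.

\subsection*{Notation and Conventions}

All fields have characteristic $0$, and reductive groups are connected.
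We write $\Gamma_k$ for the absolute Galois group of $k$ and $\cdim k$ for
its cohomological dimension.
For a reductive group $G$, we write $G^{ad}$ for the adjoint quotient,
$G^{tor}$ for the maximal torus quotient, and $G^{sc}$ for the simply
connected cover of the derived subgroup.

Groups of multiplicative type are of finite type.
The character module of such a group $N$ is $\widehat{N}$, and $\D{M}$ is
the group with character module $M$.
The cocharacter lattice of a torus $T$ is $X_\ast(T)$.
Tate cohomology of a finite group is denoted by $\widehat{H}^n$.

We use the norm residue theorem~\cite{Voe} in the following form:
if $\mu_p \subset k$, then $H^3(k,\F_p)$ is generated by cup products of
elements of $H^1(k,\F_p)$.

\section{Coflasque resolutions}
\label{sec:coflasque}

\subsection{Preliminaries on coflasque groups}

Let $\Gamma$ be a finite group.
A $\Gamma$-module is a \emph{permutation module} if it has a $\Z$-basis
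permuted by $\Gamma$.
A $\Gamma$-lattice $M$ is \emph{coflasque} if $H^1(H,M)=0$ for all
subgroups $H \subseteq \Gamma$.
By duality, this is equivalent to $\widehat{H}^{-1}(H,M^\vee)=0$ for all
$H$.
Every lattice $M$ fits in an exact sequence $0 \to M \to M' \to P \to 0$
with $M'$ coflasque and $P$ a permutation lattice
\cite[Lemma 0.6]{CS87}.

A torus is \emph{quasi-trivial} or \emph{coflasque} if its character
lattice is permutation or coflasque, respectively.
A quasi-trivial torus has the form $P=\prod R_{F_i/k}\gm$, and then
$H^1(k,P)=0$ and $H^2(k,P)=\prod \Br(F_i)$.
A reductive group $C$ is \emph{coflasque} if its derived subgroup is simply
connected and $C^{tor}$ is coflasque.
This property is stable under field extension.
By \cite[Proposition 4.1]{CT08}, every reductive group $G$ has a
\emph{coflasque resolution}: a central extension
$1 \to P \to C \to G \to 1$ with $P$ a quasi-trivial torus and $C$
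coflasque.

\begin{theorem}[\cite{BDLM}] \label{thm:BDLM}
Let $1 \to P \to C \to G \to 1$ be a coflasque resolution.
The map $H^1(k,C) \to H^1(k,G)$ is injective, and its image is $\Zhe(k,G)$.
Moreover, for $F/k$ finite, every natural transformation
$H^1(-,G) \to \Br(- \otimes_k F)$ that preserves base points vanishes on
$\Zhe(k,G)$.
\end{theorem}

In particular, $\Zhe(k,C)=H^1(k,C)$ when $C$ is coflasque.
Thus $k$ is transparent if and only if $H^1(k,C)=0$ for every coflasque
$k$-torus $C$.

\begin{lemma} \label{lem:finite_ext}
A finite extension of a transparent field is transparent.
\end{lemma}

\begin{proof}
Let $F/k$ be finite and let $C$ be a coflasque $F$-torus.
The character lattice of $R_{F/k}C$ is induced from $\widehat{C}$, so it is
coflasque by Mackey's formula and Shapiro's Lemma.
Hence $H^1(F,C)=H^1(k,R_{F/k}C)=0$.
\end{proof}

\subsection{Invisible classes of degree two}

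\begin{definition}
Let $N$ be a $k$-group of multiplicative type.
Define $\Zhe^2(k,N)$ to be the group of all $y \in H^2(k,N)$ such that
$\chi_\ast(y_F)=0$ in $\Br(F)$ for every finite extension $F/k$ and every
character $\chi : N_F \to \mathbb{G}_{m,F}$.
\end{definition}

This group is functorial in $N$.
It vanishes for quasi-trivial tori, because the Shapiro isomorphism
$H^2(k,R_{F/k}\gm) \to \Br(F)$ is one of the maps
$y \mapsto \chi_\ast(y_F)$.

Call a homomorphism of $\Gamma$-modules $Q \to M$ \emph{full} if $Q$ is a
permutation lattice and $Q^H \to M^H$ is surjective for all subgroups $H$.
Every finitely generated module $M$ receives a full homomorphism:
take one summand $\Z[\Gamma/H]$ for each element of a finite generating set
of each $M^H$.

\begin{lemma} \label{lem:zhe2}
Let $N$ be a group of multiplicative type and let
$1 \to N \to P \to C \to 1$ be the exact sequence dual to a full
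homomorphism $\widehat{P} \to \widehat{N}$.
Then $C$ is a coflasque torus and
\[
\Zhe^2(k,N) = \ker\left(H^2(k,N) \to H^2(k,P)\right) \cong H^1(k,C).
\]
In particular, if $k$ is transparent, then $\Zhe^2(k,N)=0$ and the map
$H^2(k,N) \to H^2(k,P)$ is injective.
\end{lemma}

\begin{proof}
The group $H^1(H,\widehat{C})$ is the cokernel of
$\widehat{P}^H \to \widehat{N}^H$, so $C$ is coflasque.
Every character of $N_F$ extends to $P_F$, so the kernel is contained in
$\Zhe^2(k,N)$.
The opposite inclusion holds because $\Zhe^2(k,P)=0$.
Finally, the kernel is isomorphic to $H^1(k,C)$ because $H^1(k,P)=0$.
\end{proof}

\subsection{Reduction to tori and simply connected groups}

The following holds over every field.

\begin{proposition} \label{prop:reduction}
Let $1 \to P \to C \to G \to 1$ be a coflasque resolution.
The map
\[
\Zhe(k,G) \cong H^1(k,C) \longrightarrow H^1(k,C^{tor})
\]
is surjective, and each of its fibers is a quotient of the set
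$H^1(k,G^{sc})$.
\end{proposition}

\begin{proof}
The derived subgroup of $C$ is $G^{sc}$.
Let $Z$ be its center.
We first note that $\Zhe^2(k,Z)=0$.
Indeed, $Z$ is also the center of the quasi-split inner form of $G^{sc}$.
If $S$ is a maximal torus of a Borel subgroup of that form, then $S$ and
$S/Z$ are quasi-trivial, since $\Gamma_k$ permutes the fundamental weights
and the simple roots.
Thus $H^2(k,Z) \to H^2(k,S)$ is injective, and it takes $\Zhe^2(k,Z)$ into
$\Zhe^2(k,S)=0$.

Now consider the central extension
\[
1 \to Z \to C \to G^{ad} \times C^{tor} \to 1
\]
with connecting map $\delta$, and let $\eta \in H^1(k,C^{tor})$.
For a character $\chi$ of $Z_F$, the rule
$\eta \mapsto \chi_\ast\delta(1,\eta)$ is a natural transformation
$H^1(-,C^{tor}) \to \Br(-\otimes_k F)$ preserving base points.
It vanishes on $H^1(k,C^{tor})$ by Theorem~\ref{thm:BDLM}, as $C^{tor}$ is
coflasque.
Hence $\delta(1,\eta) \in \Zhe^2(k,Z)=0$, and $(1,\eta)$ lifts to a class
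$\zeta \in H^1(k,C)$.
This proves surjectivity.

By twisting, the fiber through $\zeta$ is a quotient of
$H^1(k,{}_\zeta G^{sc})$.
Since $\zeta$ has trivial image in $H^1(k,G^{ad})$, the twisted group
${}_\zeta G^{sc}$ is isomorphic to $G^{sc}$.
\end{proof}

We will combine this with the known cases of Serre's Conjecture II.

\begin{theorem}[Merkurjev--Suslin, Bayer-Fluckiger--Parimala, Gille,
Chernousov] \label{thm:serreII}
If $\cdim k \le 2$ and $G$ is a reductive $k$-group of standard type, then
$H^1(k,G^{sc})=\ast$.
\end{theorem}

\begin{proof}
By Shapiro's Lemma, we may assume $G^{sc}$ is absolutely almost simple.
See \cite{BP} for the classical types, $G_2$ and $F_4$, and
\cite{Gille,Chernousov} for the quasi-split groups.
\end{proof}

\section{Cohomological dimension}
\label{sec:cd}

\subsection{Classes of degree three come from invisible torsors}

By Lemma~\ref{lem:zhe2}, the next statement says that every class of degree
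$3$ is the image of an invisible torsor under a torus.

\begin{proposition} \label{prop:degree3}
Let $p$ be a prime, suppose $\mu_{p^2} \subset k$, and let
$x \in H^3(k,\mu_p)$.
There exist a finite commutative $k$-group $N$, a homomorphism
$\partial : H^2(k,N) \to H^3(k,\mu_p)$, and a class $y \in \Zhe^2(k,N)$
such that $\partial y = x$.
\end{proposition}

\begin{proof}
Identify $\mu_p$ with $\F_p$.
By the norm residue theorem, $x$ is inflated from a class
$x_0 \in H^3(\Gamma,\F_p)$, where $\Gamma=\Gal(L/k)$ is a finite elementary
abelian $p$-group.
Define $N$ by the exact sequence
\[
0 \to \F_p \to \F_p[\Gamma] \to N \to 0,
\]
and let $\partial$ be the connecting homomorphism.
As $\F_p[\Gamma]$ is cohomologically trivial, we have $x_0=\partial y_0$
for some $y_0 \in H^2(\Gamma,N)$.
Let $y \in H^2(k,N)$ be the inflation of $y_0$.
Then $\partial y=x$, and it remains to show that $y \in \Zhe^2(k,N)$.

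The module $\widehat{N}$ consists of the functions $\Gamma \to \F_p$ whose
values sum to zero.
A character of $N$ over a finite extension $F$ is already defined over
$F \cap L$.
So it suffices to show that $\chi_\ast(y_F)=0$ when $F=L^H$ for a subgroup
$H \subseteq \Gamma$ and $\chi \in \widehat{N}^H$.
If $H=1$, then $y_F=0$.

Otherwise, choose a subgroup $H' \subseteq H$ of order $p$ and put
$F'=L^{H'}$.
Let $S \subseteq \Gamma$ be a set of representatives for $\Gamma/H$.
Let $\chi'$ be the function that agrees with $\chi$ on $H'S$ and is zero
elsewhere.
It is $H'$-invariant, so its values sum to zero, and therefore
$\chi' \in \widehat{N}^{H'}$.
By construction, $\chi=\sum_{h \in H/H'} h\chi'$.
The projection formula gives
\[
\chi_\ast(y_F) = \cores_{F'/F}\left(\chi'_\ast(y_{F'})\right).
\]
Now $\chi'_\ast(y_{F'})$ lies in the image of
$H^2(H',\mu_p) \to H^2(H',L^\times) \subseteq \Br(F')$.
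Since $H'$ is cyclic of order $p$, this map is identified with
$\mu_p \to F'^\times/N_{L/F'}L^\times$.
It is trivial, because every $p$th root of unity is a $p$th power in $F'$.
\end{proof}

\begin{theorem} \label{thm:cd2}
If $k$ is transparent, then $\cdim k(\sqrt{-1}) \le 2$.
If, in addition, $k$ is not formally real, then $\cdim k \le 2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:finite_ext}, the first assertion follows from the second.
Suppose $k$ is not formally real, fix a prime $p$, and put
$k'=k(\mu_{p^2})$.
Every finite extension $F$ of $k'$ is transparent, so $H^3(F,\F_p)=0$ by
Lemma~\ref{lem:zhe2} and Proposition~\ref{prop:degree3}.
Passing to the limit, $H^3(S,\F_p)=0$ for a Sylow $p$-subgroup $S$ of
$\Gamma_{k'}$.
Hence $\cdim_p k' \le 2$.

The group $\Gamma_k$ is torsion-free by the Artin--Schreier theorem.
By a theorem of Serre~\cite{SerreCD}, a torsion-free profinite group has
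the same cohomological $p$-dimension as each of its open subgroups.
Thus $\cdim_p k \le 2$.
\end{proof}

\begin{remark}
For a Galois embedding problem with abelian kernel $N$, the compatibility
condition of Faddeev and Hasse says that the obstruction class lies in
$\Zhe^2(k,N)$.
Demushkin and Shafarevich showed that it is sufficient over local fields;
see \cite{ILF}.
The group $N$ in Proposition~\ref{prop:degree3} is finite, so the proof
above gives a partial converse: if the compatibility condition is
sufficient over all finite extensions of $k$, then
$\cdim k(\sqrt{-1}) \le 2$.
\end{remark}

\subsection{The Tate--Nakayama isomorphism in dimension two}

Suppose $\cdim k \le 2$ and $N$ is of multiplicative type.
The quotient of $N(\overline{k})$ by its torsion subgroup is a $\Q$-vector
space.
It follows that
\begin{equation} \label{eq:H3}
H^n(F,N)=0 \quad \text{for all $n \ge 3$ and all finite extensions $F/k$.}
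\end{equation}

The next proposition is proved by dimension shifting, as in Tate's theory
of class formations.
When $k$ is $p$-adic, so that $\Br(L)=\Q/\Z$, it takes the form of the
usual Tate--Nakayama isomorphism.

\begin{proposition} \label{prop:TN}
Suppose $\cdim k \le 2$.
Let $T$ be a $k$-torus split by a finite Galois extension $L/k$ with group
$\Gamma$.
For every $n \in \Z$, there is an isomorphism
\[
\widehat{H}^{n}(\Gamma,T(L)) \cong
\widehat{H}^{n-3}\left(\Gamma, X_\ast(T) \otimes \Br(L)\right).
\]
In particular,
$H^1(k,T) \cong H_1\left(\Gamma, X_\ast(T) \otimes \Br(L)\right)$.
\end{proposition}

\begin{proof}
Choose an exact sequence of discrete $\Gamma_k$-modules
\[
0 \to T(\overline{k}) \to I^0 \to I^1 \to I^2 \to 0
\]
with $I^0$ and $I^1$ injective.
For an open subgroup $U \subseteq \Gamma_k$ and $n \ge 1$, we have
$H^n(U,I^2)=H^{n+2}(U,T(\overline{k}))=0$ by \eqref{eq:H3}.
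So all three modules $I^j$ are acyclic for every open subgroup.
Put $J^j=(I^j)^{\Gamma_L}$.
By the Hochschild--Serre spectral sequence, $H^n(H,J^j)=0$ for all
$H \subseteq \Gamma$ and $n \ge 1$.
Hence each $J^j$ is a cohomologically trivial $\Gamma$-module
\cite[Chapter IX, Theorem 8]{SerreLF}.

We have $H^1(L,T)=0$ and $H^2(L,T)=X_\ast(T) \otimes \Br(L)$.
Thus the sequence
\[
0 \to T(L) \to J^0 \to J^1 \to J^2 \to X_\ast(T) \otimes \Br(L) \to 0
\]
is exact, and the first assertion follows.
The second is the case $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Theorem~\ref{thm:serreII}, we have $H^1(k,G^{sc})=\ast$ in either case.
Proposition~\ref{prop:reduction} then gives a bijection
$\Zhe(k,G) \cong H^1(k,C^{tor})$.
Now apply Proposition~\ref{prop:TN}.
\end{proof}

\section{The Brauer group as a Mackey functor}
\label{sec:mackey}

\subsection{Preliminaries on Mackey functors}

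Fix a finite Galois extension $L/k$ with group $\Gamma$.
Following Yoshida~\cite{Yoshida}, we view a \emph{cohomological Mackey
functor} as an additive contravariant functor from permutation
$\Gamma$-lattices to abelian groups.
Its value at a subgroup $H$ is its value at $\Z[\Gamma/H]$.
These functors are the same as right modules over the ring
$\End_\Gamma\left(\bigoplus_H \Z[\Gamma/H]\right)$, which is finitely
generated as an abelian group and hence Noetherian.

For a $\Gamma$-module $M$, write $h_M=\Hom_\Gamma(-,M)$.
If $P$ is a permutation lattice, then $h_P$ is projective and
$\Hom(h_P,\cF)=\cF(P)$.
A full homomorphism $Q \to M$ induces an epimorphism $h_Q \to h_M$.
Dually, the functor
\[
\cJ_P := \Hom_\Z\left(\Hom_\Gamma(P,-),\Q/\Z\right)
\]
satisfies $\Hom(\cF,\cJ_P)=\Hom_\Z(\cF(P),\Q/\Z)$, so it is injective.

The two functors of the introduction are
\[
\cB_L(P) = H^2(k,\D{P})
\qquad \text{and} \qquad
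\cH_T(P) = \Ext^1_\Gamma(P,\widehat{T}).
\]
An element of $\cH_T(P)$ is an extension of $T$ by $\D{P}$, and so it has a
connecting homomorphism $H^1(k,T) \to \cB_L(P)$.
This defines the map
\begin{equation} \label{eq:duality}
H^1(k,T) \to \Hom(\cH_T,\cB_L).
\end{equation}

\begin{proposition} \label{prop:duality}
The kernel of \eqref{eq:duality} is $\Zhe(k,T)$.
If $k$ is transparent, then \eqref{eq:duality} is bijective.
\end{proposition}

\begin{proof}
Choose an exact sequence of $\Gamma$-lattices
$0 \to \widehat{T} \to M \to P \to 0$ with $M$ coflasque and $P$
permutation, and choose a full homomorphism $Q \to M$.
The functor $\Ext^1_\Gamma(-,M)$ vanishes on permutation lattices, so
$h_Q \to h_P \to \cH_T \to 0$ is exact.
Therefore
\[
\Hom(\cH_T,\cB_L) = \ker\left(H^2(k,\D{P}) \to H^2(k,\D{Q})\right),
\]
and \eqref{eq:duality} is the connecting homomorphism of the coflasque
resolution $1 \to \D{P} \to \D{M} \to T \to 1$.
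Its kernel is $\Zhe(k,T)$ by Theorem~\ref{thm:BDLM}.
Its image is the kernel of $H^2(k,\D{P}) \to H^2(k,\D{M})$.
If $k$ is transparent, then $H^2(k,\D{M}) \to H^2(k,\D{Q})$ is injective by
Lemma~\ref{lem:zhe2}, and the result follows.
\end{proof}

\subsection{Injectivity}

\begin{proposition} \label{prop:injective}
If $k$ is transparent and not formally real, then $\cB_L$ is injective.
\end{proposition}

\begin{proof}
By Baer's criterion, it suffices to show that $\Ext^1(\cF,\cB_L)=0$ for
every finitely generated functor $\cF$.
Choose a presentation $h_{P_1} \to h_{P_0} \to \cF \to 0$.
Let $M$ be the kernel of $P_1 \to P_0$ and choose a full homomorphism
$P_2 \to M$.
Then $h_{P_2} \to h_{P_1} \to h_{P_0}$ is exact, so we must show that
\[
H^2(k,\D{P_0}) \to H^2(k,\D{P_1}) \to H^2(k,\D{P_2})
\]
is exact.

Suppose $b \in H^2(k,\D{P_1})$ vanishes in $H^2(k,\D{P_2})$.
By Lemma~\ref{lem:zhe2}, it already vanishes in $H^2(k,\D{M})$.
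Thus $b$ comes from $H^2(k,\D{P_1/M})$.
The homomorphism $\D{P_0} \to \D{P_1/M}$ is surjective, with kernel $N$ of
multiplicative type.
By Theorem~\ref{thm:cd2} and \eqref{eq:H3}, we have $H^3(k,N)=0$.
Hence $b$ comes from $H^2(k,\D{P_0})$.
\end{proof}

\begin{proposition} \label{prop:summand}
If $\cB_L$ is injective, then $\Br(L)$ is a direct summand of
$P \otimes \Q/\Z$ for some permutation $\Gamma$-module $P$.
If $\cB_L$ is injective for every finite Galois extension $L/k$, then
$\cdim k \le 2$.
\end{proposition}

\begin{proof}
An injective module over a Noetherian ring is a direct sum of
indecomposable injective modules~\cite{Matlis}.
Let $\cJ$ be an indecomposable summand of $\cB_L$.
Since Brauer groups are torsion, the finitely generated subfunctors of
$\cJ$ are finite.
So $\cJ$ contains a simple functor $\cF$, and $\cJ$ is the injective hull
of $\cF$.
Choose a permutation lattice $Q$ with $\cF(Q) \ne 0$.
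Then $\cF$ embeds in $\cJ_Q$, so $\cJ$ is a direct summand of $\cJ_Q$.
Thus $\cB_L$ is a direct summand of a sum $\bigoplus_i \cJ_{Q_i}$.
We evaluate at $\Z[\Gamma]$.
As $\Gamma$-modules, $\cB_L(\Z[\Gamma])=\Br(L)$ and
$\cJ_Q(\Z[\Gamma])=Q \otimes \Q/\Z$.
This proves the first assertion.

For the second, fix a prime $p$ and a finite extension $F/k$ containing
$\mu_p$.
Let $a \in H^1(F,\F_p)$ be non-zero, and let $F'/F$ be the corresponding
cyclic extension.
Choose $L$ containing $F'$, and write $F=L^H$ and $F'=L^{H'}$.
The corestriction $\Br(F') \to \Br(F)$ is induced by the inclusion
\[
Q := \Z[\Gamma/H] \longrightarrow Q' := \Z[\Gamma/H']
\]
that sends a coset to the sum of the cosets it contains.
The cokernel of this inclusion is torsion-free, so $h_Q/p \to h_{Q'}/p$ is
a monomorphism.
Applying $\Hom(-,\cB_L)$, we find that
$\cores : H^2(F',\F_p) \to H^2(F,\F_p)$ is surjective.
Since $a$ vanishes over $F'$, the projection formula gives
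$a \cup H^2(F,\F_p)=0$.

By the norm residue theorem, $H^3(F,\F_p)=0$ for all such $F$.
Hence $\cdim_p k(\mu_p) \le 2$.
The degree of $k(\mu_p)/k$ is prime to $p$, so $\cdim_p k \le 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a).
Then $\cdim k \le 2$ by Theorem~\ref{thm:cd2}.
If $G$ is of standard type, then $H^1(k,G^{sc})=\ast$ by
Theorem~\ref{thm:serreII}, so Proposition~\ref{prop:reduction} gives
$\Zhe(k,G) \cong H^1(k,C^{tor})=0$.
Thus (a) implies (b).
The converse holds because tori are of standard type.

The equivalence of (a) and (c) is Proposition~\ref{prop:duality}.
By Propositions~\ref{prop:injective} and~\ref{prop:summand},
(a) implies (d) and (d) implies (e).

Finally, assume (e).
Let $C$ be a coflasque torus, split by a finite Galois extension $L/k$ with
group $\Gamma$.
For a subgroup $H \subseteq \Gamma$, Shapiro's Lemma gives
\[
H_1\left(\Gamma, X_\ast(C) \otimes \Z[\Gamma/H] \otimes \Q/\Z\right)
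\cong \widehat{H}^{-2}\left(H, X_\ast(C) \otimes \Q/\Z\right)
\cong \widehat{H}^{-1}(H,X_\ast(C)) = 0 .
\]
Homology commutes with direct sums, so
$H_1(\Gamma,X_\ast(C) \otimes \Br(L))=0$.
By Proposition~\ref{prop:TN}, we have $H^1(k,C)=0$, which proves (a).
\end{proof}

\begin{remark}
The proof shows that, over a non-real transparent field $k$, the set
$\Zhe(k,G)$ is trivial for all reductive $G$ if and only if Serre's
Conjecture II holds for $k$.

Suppose all inner forms of $G$ are of standard type, as happens for
classical groups.
The fibers of $H^1(k,G) \to H^2(k,P)$ are the sets of invisible torsors
under twists of $G$, so this map is injective.
Thus finitely many Brauer classes distinguish any two $G$-torsors over $k$.
\end{remark}

\section{Particular fields and additive invariants}
\label{sec:applications}

\subsection{Fields with small Brauer groups}

\begin{proposition} \label{prop:rank_one}
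Suppose $\cdim k \le 2$ and $\Br(L)[p]$ has order at most $p$ for every
prime $p$ and every finite extension $L/k$.
Then $k$ is transparent.
\end{proposition}

\begin{proof}
We verify condition (e) of Theorem~\ref{thm:main}.
Let $L/k$ be finite Galois with group $\Gamma$.
The group $\Br(L)$ is divisible because $H^3(L,\mu_p)=0$ for all $p$.
So its $p$-primary part is either zero, or is $\Q_p/\Z_p$ with $\Gamma$
acting through a character $\psi : \Gamma \to \Z_p^\times$.
If the order of $\psi$ is prime to $p$, then this module is a direct
summand of $\Z[\Gamma/\ker\psi] \otimes \Q/\Z$.

Otherwise $p=2$ and $\psi(h)=-1$ for some $h \in \Gamma$.
Then $\widehat{H}^{-2}(\langle h \rangle,\Br(L)) \cong
\widehat{H}^{0}(\langle h \rangle,\Br(L))$ contains $\Z/2$.
By Proposition~\ref{prop:TN}, this group is
$H^1(\langle h \rangle,L^\times)$, contradicting Hilbert's Theorem 90.
\end{proof}

\begin{proposition}
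Let $F$ be a field that is not formally real.
Then $F((t))$ is transparent if and only if every Sylow subgroup of
$\Gamma_F$ is procyclic.
\end{proposition}

\begin{proof}
Put $k=F((t))$, so that $\cdim k=\cdim F+1$.
Either condition implies $\cdim F \le 1$: the first by
Theorem~\ref{thm:cd2}, and the second because $\Gamma_F$ is torsion-free.
Then, by Witt's theorem, a finite extension $L/k$ with residue field $l$
has $\Br(L)=H^1(l,\Q/\Z)$.
If the Sylow subgroups are procyclic, then
Proposition~\ref{prop:rank_one} applies.

Suppose instead that $k$ is transparent and a Sylow $p$-subgroup of
$\Gamma_F$ is not procyclic.
By Lemma~\ref{lem:finite_ext}, we may replace $F$ by a finite extension.
So we may assume there is a Galois extension $l/F$ with group
$\Gamma=(\Z/p)^2$.
Put $L=l((t))$.
Choose an exact sequence $0 \to \Q/\Z \to I^0 \to I^1 \to 0$ of discrete
$\Gamma_F$-modules with $I^0$ injective.
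Since $\cdim F \le 1$, the argument of Proposition~\ref{prop:TN} gives
\[
\widehat{H}^{-3}(\Gamma,\Br(L)) \cong \widehat{H}^{-1}(\Gamma,\Q/\Z)
\cong \Z/p^2 .
\]
On the other hand,
$\widehat{H}^{-3}(\Gamma,\Z[\Gamma/H] \otimes \Q/\Z) \cong
\widehat{H}^{-2}(H,\Z) \cong H$
is killed by $p$ for every subgroup $H$.
This contradicts Theorem~\ref{thm:main}(e).
\end{proof}

\subsection{Large transparent fields}

We use the following theorem of Merkurjev~\cite{MerK}.
If $C$ is a reductive $k$-group with $\Pic(C_F)=0$ for every finite
extension $F/k$, then for every $C$-variety $Y$ the forgetful map from the
Grothendieck group of equivariant coherent sheaves on $Y$ to that of
coherent sheaves is surjective.
Coflasque groups satisfy the hypothesis by \cite[Proposition 2.6]{CT08}.

\begin{lemma} \label{lem:K0}
Let $Y$ be a torsor under a coflasque reductive $k$-group $C$.
\begin{enumerate}
\item For every smooth projective $k$-variety $X$, the map
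$K_0(X) \to K_0(X_{k(Y)})$ is surjective.
\item For every finite extension $F/k$, every central simple $F$-algebra
has the same index over $F(Y)$ as over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ act on $X \times Y$ through the second factor.
By descent, the equivariant Grothendieck group is $K_0(X)$.
So $K_0(X) \to K_0(X \times Y)$ is surjective by Merkurjev's theorem.
The restriction $K_0(X \times Y) \to K_0(X_{k(Y)})$ is surjective by
localization.
This proves (a).

Let $A$ be a central simple $F$-algebra of degree $n \ge 2$.
By \cite[\S 8]{Quillen}, the image of $K_0(\SB(A))$ in
$K_0(\bbP^{n-1})$ has basis
$\operatorname{ind}(A^{\otimes i})\,[\cO(-i)]$, for $0 \le i < n$.
By (a), applied over $F$, this image does not change over $F(Y)$.
Taking $i=1$ gives (b).
\end{proof}

The construction below follows the pattern of Merkurjev's construction of
fields with prescribed $u$-invariant~\cite{MerU}.

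\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Given a field $F$, well-order the set of isomorphism classes of pairs
$(C,Y)$, where $C$ is a coflasque reductive $F$-group and $Y$ is a
$C$-torsor.
Adjoin the function fields of the varieties $Y$ one after another, taking
unions at limit ordinals.
Call the resulting field $F^+$.
Define $K_0=k$, $K_{n+1}=K_n^+$, and $K=\bigcup_n K_n$.

Torsors under connected groups are geometrically integral, so $K$ is
regular over each $K_n$.
Assertion (b) follows from Lemma~\ref{lem:K0}(b) by transfinite induction.

Let $Y$ be a torsor under a coflasque reductive $K$-group $C$.
Both are defined over some $K_n$.
Since $K/K_n$ is regular, the groups $\Gamma_K$ and $\Gamma_{K_n}$ act on
the characters of $C$ through the same finite group.
So $C$ is coflasque over $K_n$, and $Y$ has a point over $K_{n+1}$.
Assertion (a) now follows from Theorem~\ref{thm:BDLM}.
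\end{proof}

For example, starting from $k=\mathbb{C}(x_1,y_1,\ldots,x_n,y_n)$ and the
tensor product of the quaternion algebras $(x_i,y_i)$, we obtain a
transparent field with a Brauer class of period $2$ and index $2^n$.

The same construction turns Theorem~\ref{thm:main} into a statement about
arbitrary non-real fields: for groups of standard type, all invisibility is
generated by tori.

\begin{corollary}
Let $k$ be a field that is not formally real, let $G$ be a reductive
$k$-group of standard type, and let $E$ be an invisible $G$-torsor.
There is a finite tower $k=k_0 \subseteq \cdots \subseteq k_n$ such that
each $k_{i+1}$ is the function field of an invisible torsor under a
$k_i$-torus, and $E$ has a point over $k_n$.
\end{corollary}

\begin{proof}
Run the construction above using only coflasque tori.
The resulting field $K$ is transparent and not formally real.
The torsor $E_K$ is invisible by Theorem~\ref{thm:BDLM}, so it is trivial
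by Theorem~\ref{thm:main}.

It remains to see that every finite subset of $K$ lies in a finite tower of
the required kind.
We argue by transfinite induction along the construction; limit steps are
clear.
At a successor step $F \subseteq F(Y)$, there is a finitely generated
subfield of $F$ over which $Y$, its torus and the given functions are
defined, and over which the Galois action on the characters has the same
image as over $F$.
By induction, this subfield lies in a finite tower inside $F$.
Adjoining the function field of $Y$ extends that tower by one step.
\end{proof}

\subsection{Additive invariants}
\label{sec:motives}

In the category of \emph{$K$-motives}, the objects are smooth projective
$k$-varieties, the morphisms from $X$ to $X'$ are the elements of
$K_0(X \times X')$, and composition is convolution.
Every additive invariant of the dg category of perfect complexes factors
through this category; see \cite{Tabuada}.

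The next lemma adapts the usual argument for Rost nilpotence (compare
\cite{VZ}).

\begin{lemma} \label{lem:nilpotent}
Let $Y$ be a geometrically rational $k$-variety and let $X$ be a smooth
projective $k$-variety.
Any $e \in K_0(X \times X)$ that vanishes over $k(Y)$ is nilpotent under
convolution.
\end{lemma}

\begin{proof}
By resolution of singularities, we may assume $Y$ is smooth and projective.
Then $\chi(Y,\cO_Y)=1$.
Equip $K_0(Y \times X \times X)$ with convolution relative to $Y$.
The pullback from $K_0(X \times X)$ is a ring homomorphism, and it is
injective by the projection formula.
So it suffices to show that the pullback $e_Y$ is nilpotent.

For each $y \in Y$, the map
\[
K_0\left(\operatorname{Spec}\cO_{Y,y} \times X \times X\right) \to
K_0\left(\operatorname{Spec} k(Y) \times X \times X\right)
\]
is injective.
This is the Bloch--Ogus--Gabber theorem \cite{CHK} for the cohomology
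theory $K_\ast(- \times X \times X)$.
Thus $Y$ has an open cover $U_1,\ldots,U_n$ such that $e_Y$ vanishes over
each $U_i$.
For each $i$, the class $e_Y$ then lifts to a class with support in
$(Y \setminus U_i) \times X \times X$.
The convolution of these $n$ lifts has empty support, so $e_Y^n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motives}]
Fix a coflasque resolution $1 \to P \to C \to G \to 1$, and write
$X'=E \times^G X$.

Suppose $E$ is invisible.
By Theorem~\ref{thm:BDLM}, it is induced from a $C$-torsor $Y$, which is a
geometrically rational variety.
The torsor $E$ is trivial over $k(Y)$, so there is an isomorphism
$X_{k(Y)} \cong X'_{k(Y)}$.
By Lemma~\ref{lem:K0}(a), the classes of the graphs of this isomorphism and
of its inverse lift to elements $f \in K_0(X \times X')$ and
$g \in K_0(X' \times X)$.
By Lemma~\ref{lem:nilpotent}, both $gf-1$ and $fg-1$ are nilpotent.
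Hence $f$ is an isomorphism of $K$-motives.

Conversely, suppose $E$ is not invisible.
Its image in $H^2(k,P)$ is then non-zero.
So there is a finite extension $F/k$ and a character of $P_F$ taking this
image to a non-zero class $\alpha \in \Br(F)$.
Pushing out $C_F$ along the character gives a central extension of $G_F$ by
$\gm$.
Choose a non-zero representation of this extension on which $\gm$ has
weight one.
It defines a homomorphism $G_F \to \PGL_{n,F}$, and hence an action of $G$
on $X=R_{F/k}\bbP^{n-1}$.
The twisted form is $X'=R_{F/k}\SB(A)$, where $[A]=\pm\alpha$.

The group $K_0(X_{\overline{k}})$ has a basis of line bundles permuted by
$\Gamma_F$.
Since $X$ has a rational point, each of them descends to the fixed field of
its stabilizer.
Pushing forward to $X_F$, we see that
$K_0(X_F) \to K_0(X_{\overline{k}})^{\Gamma_F}$ is surjective.

If $X'$ had the same $K$-motive as $X$, the corresponding map for $X'$
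would be surjective too.
Taking determinants, every $\Gamma_F$-invariant class in
$\Pic(X'_{\overline{k}})$ would descend to $X'_F$.
But the pullback of $\cO(1)$ along the projection $X'_F \to \SB(A)$ is such
a class, and the obstruction to its descent is $\pm\alpha \ne 0$.
This is a contradiction.
\end{proof}

\end{document}
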